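\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\no}{\nonumber}
\newcommand{\cO}{{\cal O}}
\newcommand{\cE}{{\cal E}}

\title{Flavor at Criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We present a natural model for dynamical electro-weak symmetry breaking in which the 4-fermion coupling that generates the top mass has no UV Landau pole. The quarks are charged under a flavor-blind conformal extension of color, and the flow is solved in the planar limit. At low energies the model reduces to technicolor at criticality. The scale of quark flavor, there bounded by $150$--$200$ times the technicolor scale, can now be sent to infinity with only logarithmic sensitivity. Minimal flavor violation emerges from generic couplings, with an explicit bound on the remainder.

For natural Higgs sectors with an order parameter of dimension below 2, the remainder can fall as a power of the cutoff. Dimensions allowed by the conformal bootstrap then make flavor anarchy at the Planck scale compatible with kaon mixing. The required fixed points are assumed, and we test the color sector in the ladder approximation.
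}

\begin{document}
\maketitle

\section{Introduction}

A strongly coupled Higgs sector explains the weak scale more easily than it explains the top mass. In technicolor (TC)~\cite{TC} the electro-weak (EW) symmetry is broken at a scale $\Lambda_\chi$ by a composite operator $H=\bar QQ$, and the quarks couple to $H$ through extended technicolor (ETC) interactions~\cite{ETC}. These are irrelevant, so the top coupling becomes non-perturbative at some scale $\Lambda_{NP}$, and flavor must originate below it. The same physics generates 4-quark operators. We denote by $1/\Lambda_F^2$ the largest coefficient among those that are not aligned with the quark masses.

The traditional way to raise $\Lambda_{NP}$ and $\Lambda_F$ is to lower the dimension $\Delta_H$ of the Higgs operator~\cite{Holdom}. In conformal TC~\cite{CTC} the dimension is constant, and $\Lambda_{NP}\sim4\pi\Lambda_F\sim(4\pi)^{1/(\Delta_H-1)}\Lambda_\chi$~\cite{Ratt}. Naturalness requires the lowest singlet in $H^\dagger\times H$ to have dimension $\Delta_S\geq4$. The conformal bootstrap then forces $\Delta_H\gtrsim1.52$~\cite{PSV}, that is $\Lambda_{NP}\lesssim130\,\Lambda_\chi$ and $\Lambda_F\lesssim10\,\Lambda_\chi$. Generic flavor violation needs $\Lambda_F\gtrsim3\times10^5$ TeV~\cite{INP}, and is therefore excluded in that framework~\cite{PSV,PRV}.

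Vecchi proposed a large $N$ calculable alternative, technicolor at criticality (TCC)~\cite{TCC}. A CFT with $\Delta_H=2$ is deformed by a marginally relevant coupling $fH^\dagger H$, and
\ba\label{tcc}
\Delta_H(\mu)=2-f(\mu),\qquad f(\mu)=\frac{1}{\log(\mu/\Lambda_\chi)},\qquad
\bar y_t(\mu)=\frac{\mu}{e\Lambda_\chi\log(\mu/\Lambda_\chi)},
\ea
where the top Yukawa coupling $\bar y_t$ is normalized to 1 at $\mu=e\Lambda_\chi$. The Higgs dimension runs from 2 to about 1, and one finds $\Lambda_{NP}=(150\div200)\,\Lambda_\chi$ and $\Lambda_F\approx14\,\Lambda_\chi$. An ETC sector with a GIM mechanism of its own has to be postulated below $\Lambda_{NP}$.

Both proposals take the quarks to be weakly coupled up to the flavor scale. Here we replace the postulated ETC sector by a \emph{flavor-blind} one. Above a scale $M$ all the quarks are charged under a conformal extension of color, in which their bilinears have dimension $2+\nu$. Flavor originates at an arbitrary higher scale $\Lambda=Me^L$, and no flavor symmetry is imposed there. We obtain three results.

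First, for $\nu=0$ the model is a UV completion of the quark sector of TCC. At fixed quark masses every coupling stays bounded as $\Lambda\to\infty$, so that $\Lambda_{NP}=\infty$. The sensitivity of the weak scale to the bare couplings, top loops included, is $\log^2(\Lambda/\Lambda_\chi)$, as in TCC without quarks.

Second, the GIM mechanism is an output. Whatever the Higgs sector, the theory flows to minimal flavor violation (MFV)~\cite{MFV}, and at leading order in $1/N_c$
\ba\label{main}
\Lambda_F\geq\sqrt{2r}\,\frac{M}{\zeta}\,\frac{\sinh\nu L}{\nu}.
\ea
Here $r$ is the distance of the bare 4-quark couplings from their critical value, and $\zeta$ is a matching constant independent of $L$. For $\nu=0$ the last factor is $L$, and a Planckian cutoff gives $\Lambda_F\gtrsim90\,\Lambda_\chi$ in a benchmark specified below.

Third, any natural Higgs CFT with $\Delta_H<2$ can be combined with $0<\nu<2-\Delta_H$. The growth in~(\ref{main}) is then a power law, and no dimension has to sit at a critical value. In the same benchmark, generic flavor violation at the Planck scale requires only $\Delta_H\lesssim1.65$, which the bootstrap allows.

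As in~\cite{CTC,TCC}, the existence of the fixed points is a hypothesis. What we derive are its consequences.

Several ingredients have precedents. Strong extensions of color appear in topcolor and coloron models~\cite{topcolor}, and have been combined with ETC~\cite{FY}. Holdom considered generating quark masses through 4-fermion operators of large anomalous dimension~\cite{Holdom4}. Lane solved at large $N$ a matrix of finely tuned ETC couplings mixing top and techni-quark bilinears~\cite{Lane}. Closest to our construction is~\cite{EGLT}, where conformal TC is completed by a strong conformal color group, and fixed points with marginal or relevant Yukawa couplings are discussed. That theory is supersymmetric, and its flavor structure comes from elementary scalar doublets; ours uses neither. Conformal dynamics acting on the quarks was used to generate flavor hierarchies in~\cite{NS}, and MFV from marginal CFT operators was discussed in~\cite{RZ}. A different route is partial compositeness~\cite{PC}, which gives up bilinear couplings and has flavor constraints of its own; see~\cite{SCH} for its present status.

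In Section~\ref{nat} we show that the Landau pole cannot be removed by changing the running of $\Delta_H$ alone. In Section~\ref{model} we define the model and derive the three results. In Section~\ref{gauge} we discuss a candidate gauge theory for the color sector and compute $\zeta$. Section~\ref{con} contains our conclusions.

\section{Naturalness and the flavor scale\label{nat}}

Could a better choice of the function $\Delta_H(\mu)$ push the flavor scale to infinity in a natural large $N$ theory?

Let $\Delta_q(\mu)$ be the dimension of the quark bilinear, and define
\ba
Z_{H,q}=\exp\int_\mu^\Lambda\frac{d\mu'}{\mu'}\left[2-\Delta_{H,q}(\mu')\right].
\ea
In the planar limit the dimension of a product is the sum of the dimensions. Small changes in the Higgs mass coupling $f$ and in a 4-quark coupling $C$, and a weak Yukawa coupling $\bar y$, therefore evolve as
\ba\label{ZZ}
\delta f(\mu)=Z_H^2\,\delta f(\Lambda),\qquad \bar y(\mu)=Z_HZ_q\,\bar y(\Lambda),\qquad \delta C(\mu)=Z_q^2\,\delta C(\Lambda).
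\ea
All couplings here are dimensionless. The factor $Z_H^2$ measures the UV sensitivity of the weak scale.

For weakly coupled quarks $Z_q=\mu/\Lambda$, and $\bar y_t(\Lambda)\leq4\pi$ implies
\ba
Z_H^2\geq\frac{\bar y_t^2(\mu)}{16\pi^2}\,\frac{\Lambda^2}{\mu^2}.
\ea
The function $\Delta_H$ has dropped out: at fixed top mass the sensitivity is at least quadratic. The logarithmic sensitivity of~\cite{TCC} holds at fixed $\bar y_t(\Lambda)$, in which case the top mass vanishes as $\Lambda\to\infty$. The answer to our question is thus negative.

Eq.~(\ref{ZZ}) also shows what must be done. The flavor-summed 4-quark operator is a singlet, like $H^\dagger H$, so naturalness bounds both $Z_H$ and $Z_q$ by powers of $\log\Lambda$. The top mass bounds their product from below. Then $\log Z_{H,q}/\log\Lambda\to0$, and the averages over $\log\mu$ must satisfy
\ba
\Delta_H\to2,\qquad\Delta_q\to2.
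\ea
Within planar theories with a perturbative bilinear Yukawa coupling, the quarks must become critical together with the techni-quarks.

Finally, with the estimate $\delta C(\Lambda)\sim\bar y_t^2(\Lambda)$ used in~\cite{Ratt,TCC}, eq.~(\ref{ZZ}) gives
\ba\label{best}
\Lambda_F\sim\frac{\mu}{\sqrt{\delta C(\mu)}}\sim\frac{\mu}{\bar y_t(\mu)}\,Z_H.
\ea
In TCC this is $e\Lambda_\chi\log(\Lambda/\Lambda_\chi)$. It stops growing at $14\,\Lambda_\chi$ only because $\Lambda$ cannot exceed $\Lambda_{NP}$. By the same estimate, a growth $\Lambda_F\propto\log\Lambda$ is the most that a planar theory with the sensitivity of TCC can achieve. To do better one must violate factorization.

\section{Flavor at Criticality\label{model}}

The model has two sectors. The Higgs sector is a CFT with an EW doublet $H$ of dimension $\Delta_H$. The color sector contains the six quarks, and with them the 18 doublets
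\ba
\cO=\left(\bar u_{Rj}q_{Li},\ \epsilon\,\bar q_{Li}d_{Rj}\right),\qquad i,j=1,2,3,
\ea
which have the same hypercharge as $H$. We make the following assumptions.

\begin{itemize}
\item[(i)] Above $M$ the color sector is a large $N_c$ CFT whose symmetry includes the chiral group of the six quarks. The $\cO$'s are single-trace operators of dimension $2+\nu$, with $0\leq\nu<1$.
\item[(ii)] At $M$ it is broken to ordinary color by dynamics that preserves this chiral group, and the quarks become weakly coupled.
\item[(iii)] The deformations not included in~(\ref{pert}) below are either forbidden by symmetries or irrelevant enough to be dropped. In particular, those that violate quark flavor have dimension above $4+2\nu$.
\end{itemize}
As in~\cite{TCC}, we neglect the standard model gauge couplings. The planar limit is taken at fixed $L$.

Collect the doublets in a vector $O=(H,\cO)$, normalized so that $\langle O_a(x)O_b^\dagger(0)\rangle=\delta_{ab}/(2\pi^2x^{2\Delta_a})$ in Euclidean space. The theory is defined by
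\ba\label{pert}
\left\langle\exp\, i\int\sum_{ab}\Lambda^{4-\Delta_a-\Delta_b}\,O_a^\dagger F_{ab}O_b\right\rangle,
\qquad
F=\left(\begin{array}{cc}f&y^\dagger\\ y&C\end{array}\right).
\ea
The vector $y$ contains the two Yukawa matrices, and the hermitian $18\times18$ matrix $C$ contains the 4-quark couplings. Bare values carry a subscript $\Lambda$.

The beta function follows as for a single operator~\cite{double}. Let ${\cal F}_{ab}=\mu^{4-\Delta_a-\Delta_b}F_{ab}$ be the couplings for a cutoff $\mu$, and write the interaction as $-\sigma^\dagger{\cal F}^{-1}\sigma+\sigma^\dagger O+O^\dagger\sigma$. If both sectors are planar, loops of $\sigma$ are suppressed. For $\Delta_a<3$ the only cutoff-dependent term induced by the CFT is then $\sigma_a^\dagger\sigma_a\int_{|x|>1/\mu}d^4x\,\langle O_aO_a^\dagger\rangle$. Its cutoff dependence cancels if $\mu\,d{\cal F}^{-1}_{ab}/d\mu=\delta_{ab}\,\mu^{2\Delta_a-4}$, that is if
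\ba\label{beta}
\mu\frac{dF_{ab}}{d\mu}=(\Delta_a+\Delta_b-4)F_{ab}-(F^2)_{ab}.
\ea

At $y=0$, an eigenvalue of $C$ larger than $2\nu$ blows up in the IR and signals a quark condensate. Our only condition on the bare 4-quark couplings is that they be subcritical by a finite amount,
\ba\label{sub}
C_\Lambda\leq2\nu-r,\qquad r>0,
\ea
as a matrix inequality. Their flavor structure and phases are arbitrary.

By assumption (ii), the response of the color sector to a weak, slowly varying source $\sigma$ for $\cO$ is flavor universal:
\ba\label{match}
\delta{\cal L}=\Lambda^{2\nu}\Pi\,\sigma^\dagger\sigma+\zeta M^{\nu-1}\left(\sigma^\dagger J+J^\dagger\sigma\right),\qquad
\Pi=\frac{1-e^{-2\nu L}}{2\nu}.
\ea
Here $J$ denotes the 18 bilinears built from canonically normalized low energy quarks. The first coefficient is the full zero-momentum susceptibility. We have written it as the CFT correlator integrated over $1/\Lambda<|x|<1/M$, which is our precise definition of $M$. The second coefficient defines $\zeta$, and the canonical Yukawa coupling is $\bar y(M)=\zeta\,y(M)$. In numerical examples we use the value $\zeta=2\pi/\sqrt{3}$ obtained in Section~\ref{ladder}.

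The bare 4-quark couplings will enter through the matrix
\ba\label{R}
R=(1-\Pi\,C_\Lambda)^{-1},\qquad 0<R\leq\frac{1}{r\Pi}.
\ea
The bounds hold because~(\ref{sub}) gives $1-\Pi\,C_\Lambda\geq e^{-2\nu L}+r\Pi$.

\subsection{A natural theory for the top mass\label{crit}}

We first take the Higgs sector to be the CFT of~\cite{TCC}, with $\Delta_H=2$, and set $\nu=0$, so that $\Pi=L$. Eq.~(\ref{beta}) integrates to
\ba\label{sol}
F(\mu)=F_\Lambda\left[1-F_\Lambda\log(\Lambda/\mu)\right]^{-1},\qquad 1+LF(M)=(1-LF_\Lambda)^{-1}.
\ea
In this subsection $f,y,C$ without a subscript are evaluated at $M$. Inverting the second relation block by block, we find
\ba
\frac{1}{f}&=&\frac{1}{f_{\rm eff}}-L,\qquad\quad f_{\rm eff}\equiv f_\Lambda+L\,y_\Lambda^\dagger R\,y_\Lambda,\label{b1}\\
y&=&(1+Lf)\,R\,y_\Lambda,\label{b2}\\
C&=&\frac{L\,yy^\dagger}{1+Lf}-\frac{1}{L}+\frac{R}{L}.\label{b3}
\ea
We work in the range $0<f_{\rm eff}<1/L$, where $f>0$. The block $1-LC_\Lambda$ and its Schur complement $1-Lf_{\rm eff}$ are then positive. Hence $1-LF_\Lambda>0$, and the flow~(\ref{sol}) has no singularity between $M$ and $\Lambda$.

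Quark loops at zero momentum are already contained in~(\ref{match}), and their momentum dependence is suppressed by $p^2/M^2$ up to a logarithm. Below $M$ we therefore recover TCC, eq.~(\ref{tcc}), with $\Lambda_\chi=Me^{-1/f}$. By~(\ref{b1}),
\ba\label{LL}
\Lambda_\chi=\Lambda\,e^{-1/f_{\rm eff}},\qquad
\frac{\partial\log\Lambda_\chi}{\partial f_\Lambda}=\log^2\frac{\Lambda}{\Lambda_\chi}.
\ea
This is the dimensional transmutation formula of TCC in isolation. To all orders in the Yukawa couplings, the quarks only shift the bare coupling, by an amount that~(\ref{R}) bounds by $|y_\Lambda|^2/r$. Since $LR\leq1/r$, the sensitivity to $y_\Lambda$ and $C_\Lambda$ is no worse than that to $f_\Lambda$, up to factors independent of $L$.

Let us now fix $M$, $\Lambda_\chi$ and the quark masses and mixings, hence $f$ and $y$, and raise the cutoff at fixed $C_\Lambda$. Eqs.~(\ref{b1}) and~(\ref{b2}) can be solved for every $L$:
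\ba\label{bare}
y_\Lambda&=&\frac{(1-LC_\Lambda)\,y}{1+Lf}\ \longrightarrow\ -\frac{C_\Lambda y}{f},\\\no
f_\Lambda&=&\frac{f}{1+Lf}-\frac{L\,y^\dagger(1-LC_\Lambda)\,y}{(1+Lf)^2}\ \longrightarrow\ \frac{y^\dagger C_\Lambda y}{f^2}.
\ea
The bare couplings have finite limits. The eigenvalues of $F(\mu)$ are monotonic in $\mu$, so the couplings at all intermediate scales are bounded uniformly in $L$. \emph{The top Landau pole has disappeared.}

The limit $L\to\infty$ is particularly simple. The last two terms of~(\ref{b3}) vanish, $F(M)$ has rank one, and for $\mu>M$
\ba\label{cont}
F(\mu)=\frac{nn^\dagger}{\ell+\log(\mu/M)},\qquad n=\frac{(f,y)}{\sqrt{f^2+|y|^2}},\qquad \ell=\frac{f}{f^2+|y|^2}.
\ea
This is TCC for the single doublet $n^\dagger O$, a mixture of techni-quark and quark bilinears. The Yukawa matrices are its direction in flavor space, and they decrease logarithmically in the UV.

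As an example, take $M=10\,\Lambda_\chi$. Eq.~(\ref{tcc}) gives $f\simeq0.43$ and $\bar y_t(M)\simeq1.6$, so that $|y|\simeq0.44$ and $\ell\simeq1.1$. The dimension $2-1/(\ell+\log\mu/M)$ of the mixed doublet then lies between 1 and 2 at all scales above $M$.

The proximity of $M$ and $\Lambda_\chi$ is not explained. It requires choosing $f_{\rm eff}$ with a relative accuracy of order $1/L$, as for any two scales generated by dimensional transmutation, and it replaces the proximity of the ETC scale and $\Lambda_\chi$ in~\cite{TCC}. Also, as in that paper, the dimensions must be critical to an accuracy $1/\log(\Lambda/\Lambda_\chi)$. This last requirement will be removed in Section~\ref{power}.

\subsection{Flavor physics: a dynamical GIM mechanism\label{gim}}

We now derive~(\ref{main}). In this subsection $\nu$ is general, and the Higgs sector need not be planar or conformal. We only use the fact that it couples to the quarks through one doublet.\footnote{If the technicolor CFT of Section~\ref{crit} has further doublets of dimension 2, they can be included in the block $C$. Provided~(\ref{sub}) holds for the enlarged block, eqs.~(\ref{b1})--(\ref{b3}) are unchanged, and $F(M)$ still equals a matrix of rank one plus a multiple of the identity, up to $R/L$.}

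Work in units $\Lambda=1$, and set $h=y_\Lambda H$ and $j=\zeta M^{\nu-1}J$. We introduce an auxiliary field for the quark bilinears only. Using~(\ref{match}), the terms of~(\ref{pert}) that involve $\cO$ become
\ba
-(\sigma-h)^\dagger C_\Lambda^{-1}(\sigma-h)+\Pi\,\sigma^\dagger\sigma+\sigma^\dagger j+j^\dagger\sigma.
\ea
Vertices with more $\sigma$'s are suppressed at large $N_c$, so the integral is Gaussian. It gives
\ba\label{gauss}
j^\dagger C_\Lambda R\,j+j^\dagger R\,h+h^\dagger R\,j+\Pi\,h^\dagger R\,h,
\ea
which extends by continuity to non-invertible $C_\Lambda$.

The last term acts only on the Higgs sector. This remains true for hard modes of $H$, for which $\Pi$ depends on momentum. The soft quarks couple to that sector through the single doublet $J^\dagger Ry_\Lambda$. Integrating out the Higgs sector between $\Lambda$ and $M$ can therefore do only two things to the quark couplings at this order. It multiplies the Yukawa vector by a number, so that $\bar y\propto Ry_\Lambda$, and it generates a multiple of $|J^\dagger\bar y|^2$.

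For the first term of~(\ref{gauss}) we use $C_\Lambda R=(R-1)/\Pi$. Restoring units, the 4-quark Lagrangian at $M$ is
\ba\label{4q}
{\cal L}_{4q}=\frac{a}{M^2}\,|J^\dagger\bar y|^2+\frac{\zeta^2}{M^2}\,J^\dagger\cE J+\left(U(3)^3\mbox{ invariant}\right),
\qquad\cE=\frac{e^{-2\nu L}}{\Pi}\,R.
\ea
The number $a$ depends on the Higgs sector, but $\cE$ does not. As a check, eq.~(\ref{b3}), obtained from the beta function, has this form with $a=L/(1+Lf)$ and $\cE=R/L$.

The first term in~(\ref{4q}) has the structure of the exchange of the standard model Higgs doublet, and its neutral part is diagonal in the mass basis. All departures from MFV are in $\cE$. From~(\ref{R}) and $\Pi=e^{-\nu L}\sinh(\nu L)/\nu$,
\ba\label{Ebound}
0<\cE\leq\varepsilon,\qquad\varepsilon=\frac1r\left(\frac{\nu}{\sinh\nu L}\right)^2.
\ea
Multiples of the identity are $U(3)^3$ invariant, so we may replace $\cE$ by $\cE-\varepsilon/2$, whose norm is at most $\varepsilon/2$. In any flavor basis, each non-MFV coefficient is thus at most $\zeta^2\varepsilon/2M^2$. This proves~(\ref{main}).

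For $\nu=0$ the flavor scale grows as $\log\Lambda$, which saturates the estimate~(\ref{best}). The mechanism is easily described. Of the 19 eigenvalues of $F$, one is attractive and grows in the IR. The other 18 are repulsive, and approach the \emph{common} value $-1/L$ up to terms of order $1/L^2$, so the flow forgets their eigenvectors. This is a logarithmic counterpart of the observation that a multi-Higgs model conserves flavor when only one doublet is light~\cite{GN}.

The bound is a worst case over all $C_\Lambda$ satisfying~(\ref{sub}). It does not explain the Yukawa hierarchies, which for an anarchic $C_\Lambda$ require cancellations in $Ry_\Lambda$. An approximate flavor symmetry at $\Lambda$ that accounts for them would further suppress the light-quark entries of $\cE$.

\subsection{Away from criticality: power-law decoupling\label{power}}

For $\nu>0$ the bound~(\ref{main}) grows as $(\Lambda/M)^\nu$. To exploit this while keeping the top heavy and the Higgs sector natural, we need
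\ba\label{window}
\eta\equiv\Delta_S-4>0,\qquad\kappa\equiv2-\Delta_H-\nu>0,\qquad\nu>0.
\ea
The Higgs mass operator and all the 4-quark operators are then irrelevant. The Yukawa couplings are relevant, but they break chiral symmetries and can be naturally small at $\Lambda$. These are open conditions, and they can be met whenever $\Delta_H<2$ and $\Delta_S>4$. Whereas conformal TC needs $\Delta_S-2\Delta_H$ to be close to 2, here an arbitrarily small positive value opens a window.

Such a value can be computed in a holographic effective theory. Take a doublet $\Phi$ in AdS$_5$ of unit radius, with the boundary condition for $1<\Delta_H<2$. Let its leading interaction be a repulsive quartic $\lambda_5(\Phi^\dagger\Phi)^2=\frac14\lambda_5(\phi_i\phi_i)^2$, $i=1,\dots,4$, with gauge and gravitational couplings much weaker. Then $\Delta_S-2\Delta_H$ is the energy shift of the lowest two-particle singlet~\cite{ECT}.

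In global coordinates $\sqrt{-g}=\sin^3\rho/\cos^5\rho$, and the normalized lowest mode has $|\psi|^2=(\Delta_H-1)\cos^{2\Delta_H}\rho/2\pi^2$. The number-conserving part of its interaction Hamiltonian is
\ba
\frac{\lambda_5I}{4}\left[2\,a_i^\dagger a_i^\dagger a_ka_k+4\,a_i^\dagger a_k^\dagger a_ia_k\right],
\qquad I=\int\sqrt{-g}\,|\psi|^4=\frac{\Delta_H-1}{8\pi^2(2\Delta_H-1)}.
\ea
On the state $a_i^\dagger a_i^\dagger|0\rangle$ the bracket equals $16+8$, so
\ba\label{gamma}
\gamma\equiv\Delta_S-2\Delta_H=\frac{3\lambda_5}{4\pi^2}\,\frac{\Delta_H-1}{2\Delta_H-1}+O(\lambda_5^2)>0.
\ea
The conditions~(\ref{window}) hold for $0<\nu<2-\Delta_H<\gamma/2$. Corrections of this type were judged too small to be useful in~\cite{CTC}. They matter here because they now act over an arbitrarily long range of scales.

For $\gamma\ll1$ we can also follow the flow to large Yukawa coupling. We keep $\gamma$ in the linear term of~(\ref{beta}), and neglect its relative corrections to the quadratic terms. Start from $f=C=0$, the point to which these irrelevant couplings are attracted while $y$ is small. The direction of $y$ is then constant, $C=c\,yy^\dagger/|y|^2$, and in terms of $\tau=\log(\Lambda/\mu)$
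\ba
\frac{df}{d\tau}=-\eta f+f^2+|y|^2,\quad
\frac{dc}{d\tau}=-2\nu c+c^2+|y|^2,\quad
\frac{d\log|y|}{d\tau}=\kappa+f+c.
\ea
Neither $f$ nor $c$ can become negative. Hence $|y(\mu)|\leq|y(M)|\,(M/\mu)^\kappa$, and there is no UV Landau pole. Moreover, a bound on $|y(M)|/|y_\Lambda|$ bounds $\int(f+c)\,d\tau$, and the first two equations then bound $f$ and $c$ by Gr\"onwall's inequality. The solution cannot break down at finite $|y|$, so every value of $|y(M)|$ is reached as $|y_\Lambda|$ increases from zero.

For a small $N$ Higgs sector the non-linear terms are unknown. In that case we assume that the flow reaches the required $y(M)$, as it does at leading order in the Yukawa coupling. The bound~(\ref{main}) does not depend on those terms.

For a benchmark we take $\Lambda_\chi=1$ TeV, $M=10$ TeV, $r=1/2$ and $L=33$, that is $\Lambda\simeq2\times10^{18}$ GeV. The first two rows below are the earlier estimates, and the others follow from~(\ref{main}).

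\begin{center}
\begin{tabular}{llcc}
\hline
Higgs sector & quark bilinear & origin of flavor & $\Lambda_F$ (TeV)\\
\hline
$\Delta_H=1.52$~\cite{CTC,PSV} & free & $\lesssim130$ TeV & $\approx10$\\
TCC~\cite{TCC} & free & $\lesssim200$ TeV & $\approx14$\\
\hline
TCC & $\nu=0$ & Planck scale & $\geq90$\\
$\Delta_H<1.9$ & $\nu=0.1$ & Planck scale & $\geq370$\\
$\Delta_H<1.65$ & $\nu=0.35$ & Planck scale & $\geq4\times10^5$\\
$\Delta_H<1.6$ & $\nu=0.4$ & Planck scale & $\geq1.8\times10^6$\\
\hline
\end{tabular}
\end{center}

The strongest constraint in~\cite{INP} is on the imaginary part of the coefficient of $(\bar s_Rd_L)(\bar s_Ld_R)$, and reads $\Lambda_F>3.2\times10^5$ TeV. It is met in the last two rows, for Higgs dimensions compatible with the bound $\Delta_H\gtrsim1.52$ of~\cite{PSV}. The exclusion of flavor-generic conformal TC thus depends on the quarks being weakly coupled up to the flavor scale. These two rows lie beyond the range of~(\ref{gamma}), however, and we know of no explicit CFT that realizes them.

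\section{Conformal color in gauge theories?\label{gauge}}

In this section we ask whether assumptions (i)--(iii) can hold in a gauge theory. The arguments given here are evidence and not proof. Section~\ref{model} uses them only for the value of $\zeta$.

A candidate is the ring moose~\cite{moose} $SU(N_c)_1\times SU(K)\times SU(N_c)_2\times SU(K)'$. The quarks are fundamentals of the first factor, and we add the EW-neutral fermions
\ba
\chi_L\sim(N_c,K,1,1),\quad\chi_R\sim(1,K,N_c,1),\quad\chi'_L\sim(1,1,N_c,K),\quad\chi'_R\sim(N_c,1,1,K).\quad
\ea
Each factor sees vector-like matter and is anomaly free, yet no mass term is gauge invariant. The flavor symmetry of the quarks is accidental. The first factor has $6+K$ flavors, and we choose $K$ so that it sits at an IR fixed point. The other three are weakly coupled in the UV. Near $M$ the two $SU(K)$'s confine. If they behave like QCD, their condensates break $SU(N_c)_1\times SU(N_c)_2$ to the weakly coupled diagonal subgroup, as (ii) requires.

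For $N_c=3$ and $K=4$ the conformal factor is $SU(3)$ with ten flavors. A lattice study of this theory finds an IR fixed point with mass anomalous dimension $\gamma_m\simeq0.6$~\cite{lattice}, although an earlier study found no fixed point in the range of couplings it explored~\cite{Fodor}. This value corresponds to $\nu=1-\gamma_m\simeq0.4$, the last row of our table. At $N_c=3$ the corrections to the exponent in~(\ref{Ebound}) are not under control, so the comparison is only indicative.

Assumption (iii) is the hardest to test. At large $N_c$ the fixed point requires $K\propto N_c$. Products of the 18 quark bilinears still factorize, because their number is fixed. The 4-fermion operators that involve a sum over the $\chi$'s do not, and we have not computed their dimensions.

\subsection{The ladder approximation\label{ladder}}

Assumption (ii) and the matching~(\ref{match}) can be tested in the approximation used in~\cite{TCC} to locate the critical point. There the 't Hooft coupling is related to $\nu$ by $\lambda/\lambda_c=1-\nu^2$. We model the gauge boson mass by replacing $\max(p^2,k^2)$ with $\max(p^2,k^2)+M^2$ in the kernel.

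With $X=p^2+M^2$, the scalar vertex at zero momentum transfer obeys
\ba\label{SD}
\Gamma(X)=1+\frac{1-\nu^2}{4}\int_{M^2}^{\Lambda^2}dY\,\frac{\Gamma(Y)}{\max(X,Y)}\equiv1+({\cal K}\Gamma)(X).
\ea
This is equivalent to $(X^2\Gamma')'=-\frac14(1-\nu^2)\Gamma$, with $\Gamma'=0$ at $X=M^2$ and $\Gamma+X\Gamma'=1$ at $X=\Lambda^2$. Setting $X=M^2e^{2s}$ and $b=(1-\nu)^2/2$, the solution is
\ba\label{Gamma}
\Gamma=\Gamma_0\,e^{-s}\left(\cosh\nu s+\frac{\sinh\nu s}{\nu}\right),\quad
\Gamma_0=\frac{e^{(1-\nu)L}}{1+b\Pi},\quad
\int dX\,\Gamma=\frac{2\Lambda^2\Pi}{1+b\Pi}.
\ea

The positivity of $\Gamma$ implies that the gauge interaction does not break the chiral symmetry, even at $\nu=0$. Indeed, a solution $\Sigma$ of the non-linear gap equation satisfies $|\Sigma|\leq{\cal K}|\Sigma|$, because $k^2/(k^2+|\Sigma|^2)\leq1$. Multiplying by $\Gamma$, integrating, and using the symmetry of ${\cal K}$, we get $\int\Gamma|\Sigma|\leq\int(\Gamma-1)|\Sigma|$. Thus $\Sigma=0$.

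Now add a bare 4-quark interaction with coupling matrix $G=8\pi^2g/N_c\Lambda^2$. The bubble is $B=(N_c/8\pi^2)\int dX\,\Gamma$, and the chain of bubbles contributes to the zero-momentum 4-quark amplitude
\ba
\Gamma_0^2\,G\,(1-BG)^{-1}=\frac{4\pi^2}{N_cM^2}\,\frac{e^{-2\nu L}}{\Pi}\left[\frac{1}{1-\Pi(2g-b)}-\frac{1}{1+b\Pi}\right].
\ea
The second term is flavor universal. The first reproduces the term $\cE$ of~(\ref{4q}) for all $L$ and $\nu$, with
\ba
C_\Lambda=2g-\frac{(1-\nu)^2}{2},\qquad\zeta=\frac{2\pi}{\sqrt{N_c}}.
\ea
As a further check, the critical value $C_\Lambda=2\nu$ maps to $g_c=(1+\nu)^2/4$, the known critical line of the gauged NJL model~\cite{gNJL}. Condition~(\ref{sub}) says that the eigenvalues of $g$ do not exceed $g_c-r/2$.

\section{Conclusions\label{con}}

We have shown that the upper bound on the quark flavor scale in technicolor at criticality comes from the canonical dimension of the quark bilinear. No running of the Higgs dimension can remove it in a natural planar theory, but a critical color sector does. The resulting model is solvable, reduces to TCC at low energies, and has a continuum limit with a heavy top. Its weak scale is given by~(\ref{LL}) with the quark loops included.

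The same flow supplies the GIM mechanism that had to be postulated in~\cite{TCC}. Any subcritical 4-quark interaction is driven to MFV, with a remainder bounded by~(\ref{Ebound}) independently of the Higgs dynamics. The suppression is logarithmic at criticality. It can be a power law as soon as the Higgs sector is natural with $\Delta_H<2$, which a weak repulsive coupling in AdS already achieves.

Several problems remain. The fixed points are hypothetical, and the proximity of $M$ and $\Lambda_\chi$ is an input. We have treated only the quarks; the leptons keep their own, much higher, Landau poles unless they are given a similar sector. We have not improved on the IR analysis of~\cite{TCC}, and have not addressed the lightness of the observed Higgs boson or the EW precision tests. Since~(\ref{main}) holds for any Higgs sector, it can be combined with constructions that do. Finally, new physics is still required near $M$, in the form of massive color octets and of 4-quark contact interactions that respect MFV. Their collider constraints, which may push $M$ above our benchmark value, deserve a separate study.

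\end{document}
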